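\documentclass[envcountsect,envcountsame,runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\CC{\mathcal{C}}
\def\BB{\mathcal{B}}
\def\TT{\mathcal{T}}
\def\Oh{\mathcal{O}}
\def\vc#1{\mathbf{#1}}
\def\xx{\overline{\vc x}}
\def\eps{\varepsilon}
\def\OPT{\mathrm{OPT}}
\def\val{\mathrm{val}}
\def\outp{\mathrm{out}}
\def\inp{\mathrm{in}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Wone}{\textsf{W}[1]}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1:}}{\qed\par\medskip}

\begin{document}

\title{Shifted Combinatorial Optimization over MSO-definable Sets:\\
An Approximation Scheme and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Shifted Optimization over MSO-definable Sets}
\institute{}
\maketitle

\begin{abstract}
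In {\em shifted combinatorial optimization} one chooses $r$ feasible sets, and
each element earns a profit depending on how many of them contain it.
Gajarsk\'y, Hlin\v en\'y, Kouteck\'y and Onn solved this problem in time
$r^{f(\varphi,k)}n$ for sets defined by an MSO formula $\varphi$ in a graph of
treewidth or clique-width $k$, and showed that it is \Wone-hard.
First we extend their algorithm to a scheme which reaches the optimal value for
any objective, if the number of sets may change by a factor $1\pm\eps$. The
base $r$ in the running time drops to $\min\{r,\eps^{-1}\log n\}$, and
$\eps<1/r$ gives back their theorem. In particular, the chromatic number can be
$(1+\eps)$-approximated in \FPT\ time with respect to clique-width and $1/\eps$.
Second, assuming $\NP\not\subseteq\mathsf{P/poly}$, we determine all hereditary
graph classes on which the problem with a concave objective and binary $r$ is
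exactly solvable in \FPT\ time. They are the classes which grow more slowly
than the Bell numbers.
Finally, we show that under ETH the exponent $f$ is not elementary, even with
treedepth in place of treewidth.
\end{abstract}

\section{Introduction}

This article is about the following problem. For $S\subseteq\{0,1\}^n$, write
$S^r$ for the $n\times r$ matrices whose columns all come from $S$. Sorting
each row of a matrix $\vc x$ into nonincreasing order produces its {\em shift}
$\xx$.

\vskip.2cm\noindent{\bf Shifted Combinatorial Optimization (SCO).}
For a set $S\subseteq\{0,1\}^n$ and a profit matrix $\vc c\in\Z^{n\times r}$,
find a matrix attaining
\begin{equation}\label{eq:sco}
\OPT\ :=\ \max\{\vc c\xx\mid \vc x\in S^r\}\ ,
\end{equation}
where $\vc c\xx$ is the entrywise scalar product.
\vskip.2cm

Thus element $i$ earns $c_i^j$ when it is used for the $j$-th time. The rows
$(1,0,\dots,0)$ express covering, the rows $(0,-1,\dots,-1)$ express packing,
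and the rows $(1,-1,\dots,-1)$ express partitioning. In all three examples
$\vc c$ has nonincreasing rows, and such a matrix is called {\em shifted}.

We consider the case in which $S=S_\varphi(G)$ consists of the vertex sets of a
graph $G$ that satisfy a formula $\varphi(X)$ of monadic second order (MSO)
logic. The third example is then Rao's \textsc{MSO-partitioning}
problem~\cite{Rao}, whose instances include \textsc{Chromatic number} and
\textsc{Domatic number}. The main theorem of Gajarsk\'y, Hlin\v en\'y,
Kouteck\'y and Onn~\cite{GHKO} solves \eqref{eq:sco} in time
$r^{f(\varphi,k)}\cdot n$, where $k$ is the treewidth (for MSO$_2$) or the
clique-width (for MSO$_1$) of~$G$. They also prove \Wone-hardness with respect
to treedepth for one first order formula, and they ask about approximation.

Fixed-parameter algorithms are known in narrower settings. Ganian and
Obdr\v z\'alek~\cite{GO} gave one for \textsc{MSO-partitioning} with respect to
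neighborhood diversity. The metatheorems for MSO with cardinality constraints
on graphs of bounded neighborhood diversity~\cite{KKMT} or vertex
integrity~\cite{GimaO} concern a bounded number of sets, and so a direct
encoding of \eqref{eq:sco} in them makes $r$ a parameter. The same is true of
the approximation metatheorem of Dreier, Ganian and Hamm~\cite{DGH}, which
extends the schemes of Lampis~\cite{Lampis}. For SCO itself, Kouteck\'y, Levin,
Meesum and Onn~\cite{KLMO} obtained a constant approximation ratio when $\vc c$
is shifted and $S$ is an independence system with a linear optimization oracle.
On the negative side, \textsc{Chromatic number} is \Wone-hard for clique-width
$k$ \cite{FGLS}, and it has no $f(k)\,n^{2^{o(k)}}$ algorithm under the
Exponential Time Hypothesis (ETH)~\cite{FGLSZ}.

\vskip.2cm\noindent{\bf Main results and paper organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:scheme}
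strengthens the algorithm of \cite{GHKO} over its whole range.
\begin{itemize}
\item{\bf(Theorem~\ref{thm:scheme}) } For every $\vc c$, the value $\OPT$ can
be reached with $(1\pm\eps)r$ sets, in the sense of Definition~\ref{def:val},
in time $(2+\min\{r,\eps^{-1}\log n\})^{g(\varphi,k)}\cdot n$ plus the time to
write the sets down. This is \FPT\ in $\varphi,k,1/\eps$, even for binary $r$.
The case $\eps<1/r$ is the theorem of~\cite{GHKO}.
\item{\bf(Corollary~\ref{cor:apx}) } There are \FPT\ approximation schemes for
SCO with nonnegative shifted $\vc c$, and for covering and packing with
MSO-definable sets.
\end{itemize}
We know of no earlier such scheme even for \textsc{Chromatic number}.

Next we ask where an {\em exact} \FPT\ algorithm exists. For arbitrary $\vc c$
the problem is already \Wone-hard with respect to $|S|$ \cite{GHKO}, and so we
take $\vc c$ shifted. Sections~\ref{sec:fpt} and~\ref{sec:hard} answer the
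question for all hereditary classes. The answer uses a dense analogue of vertex
integrity which we call flip-integrity.
\begin{itemize}
\item{\bf(Theorem~\ref{thm:fpt}) } SCO with shifted $\vc c$ and binary $r$ is
in \FPT\ with respect to $\varphi$ and the flip-integrity of~$G$.
\item{\bf(Theorem~\ref{thm:hard}, Corollary~\ref{cor:dichotomy}) } On every
hereditary class of unbounded flip-integrity, the same problem is \NP-hard for
a fixed $\varphi$, and \textsc{MSO-partitioning} of labeled graphs is
\Wone-hard. The reductions use polynomial advice, which is unnecessary for
classes with finitely many forbidden induced subgraphs.
\end{itemize}
The last result strengthens the hardness theorem of \cite{GHKO}.
\begin{itemize}
\item{\bf(Theorem~\ref{thm:tower}) } For every $h$ there is a first order
formula for which, under ETH, the exponent of any \XP\ algorithm grows at least
$h$-fold exponentially with the treedepth.
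\end{itemize}
Some remaining questions are collected in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

We identify subsets of $[n]=\{1,\dots,n\}$ with $0/1$ vectors, and assume
$n\ge2$ and $S\neq\emptyset$. Let $|\vc x_i|$ be the number of ones in row $i$
of $\vc x$, and put $w_i(j):=c_i^1+\dots+c_i^j$ for $0\le j\le r$. Then
$$\vc c\xx\ =\ \sum\nolimits_{i=1}^n w_i(|\vc x_i|)\ ,$$
and $\vc c$ is shifted exactly when all $w_i$ are concave.

Our algorithms work in the {\em succinct variant}. Here $r$ is written in
binary, a solution is a list of columns with multiplicities, and $\vc c$ is
accessed through an oracle returning $\max\{w_i(j)\mid a\le j\le b\}$ for given
$i,a,b$. For explicit $\vc c$ a query takes time $\Oh(r)$. For shifted $\vc c$
it reduces by binary search to $\Oh(\log r)$ evaluations of $w_i$. Running
times count arithmetic operations and oracle calls.

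A {\em labeled graph} is a graph with unary predicates on its vertices; only
those occurring in the formula matter. All our algorithms accept labeled graphs.
MSO means MSO$_1$, with quantification over vertices and vertex sets. MSO$_2$
also quantifies over edges and edge sets, and so it is MSO$_1$ on the incidence
graph. FO means first order logic. For treewidth, treedepth, clique-width and
$k$-expressions we follow \cite{GHKO}. We take expressions to have size linear
in $n$ for fixed~$k$. If no expression is given, one whose width is bounded in
terms of the clique-width can be found in \FPT\ time~\cite{OS}.
A graph class is {\em hereditary} if it is closed under induced subgraphs.

\section{MSO-definable Sets: A Scheme for Bounded Clique-width}
\label{sec:scheme}

We first say how to evaluate a matrix whose number of columns is not $r$.

\begin{definition}[Value]\label{def:val}
For $\vc x\in S^R$, let $\val(\vc x)$ be the maximum of
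$\vc c\overline{\vc z}$ over the matrices $\vc z\in\{0,1\}^{n\times r}$
obtained by deleting $R-r$ entries from each row of $\vc x$ (if $R\ge r$), or
by inserting $r-R$ entries into each row (if $R\le r$). The rows are treated
independently.
\end{definition}

For $R=r$ we have $\val(\vc x)=\vc c\xx$. In general, a row $i$ with $\alpha$
ones and $\beta$ zeros contributes
\begin{align*}
W_i^+(\alpha,\beta)&:=\max\{w_i(j)\mid 0\le j\le r,\ j\le\alpha,\ r-j\le\beta\}
 &&\text{if }R\ge r,\\
W_i^-(\alpha,\beta)&:=\max\{w_i(j)\mid 0\le j\le r,\ j\ge\alpha,\ r-j\ge\beta\}
 &&\text{if }R\le r.
\end{align*}
With $\max\emptyset=-\infty$, these functions are defined for all
$\alpha,\beta\ge0$. The function $W_i^+$ is nondecreasing in both arguments,
and $W_i^-$ is nonincreasing.

\begin{theorem}\label{thm:scheme}
Let $G$ be an $n$-vertex graph given with a $k$-expression, let $\varphi$ be an
MSO$_1$ formula, and let $S=S_\varphi(G)$. For any $\vc c$, $r$ and
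$0<\eps<1$, one can deterministically find $\vc x^+\in S^{R^+}$ and
$\vc x^-\in S^{R^-}$ with
$$(1-\eps)r\le R^-\le r\le R^+\le(1+\eps)r
\quad\text{and}\quad \val(\vc x^+),\,\val(\vc x^-)\ \ge\ \OPT\ .$$
For a computable $g=g(\varphi,k)$, this takes time
$$\big(2+\min\{r,\ \eps^{-1}\log n\}\big)^{g}\cdot n\ ,$$
plus $g\cdot n\min\{r,n\}$ for writing down the two matrices. Each of them has
at most $gn$ distinct columns. The same holds for MSO$_2$ formulas and graphs
of treewidth~$k$.
\end{theorem}

If $\eps<1/r$, then $R^+=r$ and $\vc x^+$ is an optimal solution of
\eqref{eq:sco}. For any $\eps$, the bound $(\log n)^g\le g^{\Oh(g)}n$ shows
that the total time is at most $f(\varphi,k,\eps)\,n^2$, however large $r$ is.

The proof has two steps.
\begin{enumerate}
\item We describe solutions by tables of counts on a tree of logarithmic
height, with adjacent tables linked by inequalities.
\item We show that the entries of all tables can be moved, simultaneously, into
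a set of only polylogarithmic size.
\end{enumerate}
Rounding the entries of a dynamic program to a geometric grid on a shallow
decomposition is the method of \cite{Lampis,DGH}. There the rounded numbers are
sums accumulated towards the root. Our counts are split and regrouped at every
node, and rounding one of them up creates whole new columns which must be
completed in the rest of the graph. If every node did this on its own, the new
columns could add up over the tree. We avoid this by letting all nodes of the
same height share one random sample of columns.

\subsection{Relating SCO to tables on a tree}

\begin{definition}[Tree presentation]
A {\em $K$-state presentation} of $S\subseteq\{0,1\}^n$ consists of a full
binary tree with leaf set $[n]$ and the following data. Every node $t$ has a
set $Q_t$ of at most $K$ states, with $Q_i=\{0,1\}$ at the leaves. An inner node
$t$ with children $s,s'$ has a surjective map
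$\theta_t\colon Q_s\times Q_{s'}\to Q_t$. A set $X\subseteq[n]$ has state $1$
at leaf $i$ if $i\in X$ and state $0$ otherwise, and its states at the inner
nodes are computed by the maps $\theta_t$. Some states of the root are {\em
accepting}, and $X\in S$ if and only if $X$ has such a state.
\end{definition}

Let $L_t$ be the set of leaves below $t$. The state of $X$ at $t$ depends only
on $X\cap L_t$. Surjectivity is no restriction. One bottom-up pass removes the
unreachable states and stores a preimage of each remaining one. Hence for every
state at $t$ we have a subset of $L_t$ in that state.

\begin{proposition}[\cite{CMR}]\label{prop:cmr}
Given a $k$-expression of $G$ and an MSO$_1$ formula $\varphi$, a $K$-state
presentation of $S_\varphi(G)$ can be found in time $f(\varphi,k)\,n$, where
$K$ and $f$ are computable from $\varphi$ and $k$.
\end{proposition}

This is the usual automaton on the expression. The state of $X$ at an inner
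node is the MSO type, up to the quantifier rank of $\varphi$, of the graph built
there with $X$ marked. Unary operations are absorbed into the maps $\theta_t$.
The next lemma is a standard balancing argument, compare~\cite{CV}.

\begin{lemma}\label{lem:balance}
A $K$-state presentation can be turned, in time $K^{\Oh(K)}n\log n$, into a
$K^K$-state presentation of the same set with height $\Oh(\log n)$.
\end{lemma}
\begin{proof}
The new nodes are pieces of the old tree. A piece $(a)$ has the leaves $L_a$
and the states $Q_a$. For a descendant $b$ of $a$, the piece $(a,b)$ has the
leaves $L_a\setminus L_b$, and the state of a set is the map $Q_b\to Q_a$ which
it induces.

We start from the whole tree. A piece $(a)$ with at least two leaves is split
into $(b)$ and $(a,b)$, where $\frac13|L_a|\le|L_b|\le\frac23|L_a|$. For a
piece $(a,b)$, let $a=p_0,\dots,p_l=b$ be the path between its ends, and let
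$s_j$ be the child of $p_j$ off this path. Choose $j$ so that $(a,p_j)$ and
$(p_{j+1},b)$ each have at most half of the leaves of $(a,b)$. Split $(a,b)$
into $(a,p_j)$ and $(p_j,b)$, and split the latter into $(s_j)$ and
$(p_{j+1},b)$.

In each split, the states of the two parts determine the state of the whole.
Empty pieces are omitted, and unary nodes are absorbed into their parents.
Within three levels the number of leaves drops by a factor of at least $3/2$,
which gives the height and the running time.
\qed\end{proof}

Fix a presentation. The {\em cells} of an inner node $t$ with children $s,s'$
are the elements of $Q_s\times Q_{s'}$. The cells of a leaf $i$ are $0$ and
$1$, and we let $\theta_i$ be the identity. Every set lies in exactly one cell
of each node. A {\em table} $m_t$ assigns a nonnegative integer to each cell
of~$t$. Define a vector $\outp(m_t)$ indexed by $Q_t$ by
$\outp(m_t)(q):=\sum_{z:\,\theta_t(z)=q}m_t(z)$. For a child $s$ of $t$, let
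$\inp_s(m_t)$ be the marginal of $m_t$ on $Q_s$.

\begin{definition}[Plan]
Let $\Gamma\subseteq\{0,\dots,2r\}$. An {\em upper $\Gamma$-plan} is a family
of tables $m_t$ with entries in $\Gamma$, one for each node, such that
\begin{enumerate}
\item $\outp(m_s)\le\inp_s(m_t)$ whenever $s$ is a child of $t$;
\item the root table vanishes on the cells whose state is not accepting;
\item the entries of the root table sum to at most $(1+\eps)r$.
\end{enumerate}
Its value is $\sum_iW_i^+(m_i(1),m_i(0))$. In a {\em lower $\Gamma$-plan} the
inequality in 1 is reversed, the sum in 3 is at least $(1-\eps)r$, and the
value uses $W_i^-$.
\end{definition}

\begin{lemma}\label{lem:dp}
An upper $\Gamma$-plan of maximum value $v$ can be found in time
$(1+|\Gamma|)^{\Oh(K^2)}n$. If $v$ is finite, then in further time
$K^{\Oh(1)}n\min\{r,n\}$ one obtains $\vc x\in S^R$ with $r\le R\le(1+\eps)r$,
with $\val(\vc x)\ge v$ and with $\Oh(K^2n)$ distinct columns. The same holds
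for lower plans, with $(1-\eps)r\le R\le r$.
\end{lemma}
\begin{proof}
A node has at most $|\Gamma|^{K^2}$ tables, only adjacent nodes are linked by
constraints, and the value is a sum over the leaves. So a best plan is found by
bottom-up dynamic programming.

Given an upper plan, we build for every $t$ a list of subsets of $L_t$ with
exactly $m_t(z)$ members in each cell $z$. We maintain that each $i\in L_t$
belongs to at least $m_i(1)$ members and is missed by at least $m_i(0)$
members. For a leaf this is immediate. Let $t$ be an inner node. The list of a
child $s$ has $\outp(m_s)(q)$ members in state $q$. By condition 1 we can add
sets in state $q$ until there are $\inp_s(m_t)(q)$ of them. After doing this
for both children, we pair the two lists as $m_t$ prescribes and take the union
of each pair. The invariant is preserved.

Let $\vc x$ have the $R$ members of the root list as columns. They lie in $S$
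by condition 2, and $R\le(1+\eps)r$ by condition 3. As $v$ is finite,
$R\ge m_i(0)+m_i(1)\ge r$. Monotonicity of $W_i^+$ gives $\val(\vc x)\ge v$.

For a lower plan we discard members instead of adding them, and the invariant
holds with ``at most''. Then $(1-\eps)r\le R\le m_i(0)+m_i(1)\le r$, and we use
the monotonicity of $W_i^-$.

We store a list as runs of equal members, and a member as two pointers to sets
at the children. Adjusting the two lists and cutting them according to the
cells creates $\Oh(K^2)$ new runs. Pairing two sequences gives at most as many
runs as they had together. Hence each list has $\Oh(K^2n)$ runs, and it has at
most $2K^2r$ members. Expanding one column takes time $\Oh(n)$.
\qed\end{proof}

\subsection{Rounding all tables at once}

\begin{lemma}\label{lem:round}
For a $K$-state presentation of height $H$, there is an explicit set $\Gamma$
of size $\Oh(\eps^{-1}H\log(nK))$ which admits both an upper and a lower
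$\Gamma$-plan of value at least $\OPT$.
\end{lemma}
\begin{proof}
There are at most $N:=2nK^2$ pairs $(t,z)$ of a node and one of its cells. Put
$$\delta:=\frac{\eps}{9(H+1)}\ ,\qquad
\lambda:=\Big\lceil\frac{4\ln(4N)}{\delta}\Big\rceil\ ,\qquad
u:=\max\Big\{1,\Big\lfloor\frac{\delta r}{N}\Big\rfloor\Big\}\ .$$
Let $\gamma_0:=0$, let $\gamma_{j+1}:=\gamma_j+u$ for $j<\lambda$, and let
$\gamma_{j+1}:=\gamma_j+\lfloor\delta\gamma_j\rfloor$ for $j\ge\lambda$. The
set $\Gamma$ consists of the terms not exceeding $2r$. Since
$\delta\lambda\ge4$, we have $\gamma_{j+1}\ge(1+\delta/2)\gamma_j$ for
$j\ge\lambda$. Since $u\ge\delta r/(2N)$, we have
$\gamma_\lambda=\lambda u\ge2r/N$. Hence $|\Gamma|=\Oh(\delta^{-1}\log N)$, as
claimed.

For an integer $a\ge1$ let $e(a):=u-1$ if $a<\lambda$, and
$e(a):=\max\{u-1,\delta a\}$ otherwise. Then
\begin{equation}\label{eq:gap}
\text{each of $[a-e(a),a]$ and $[a,a+e(a)]$ contains a term $\gamma_j$.}
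\end{equation}
Indeed, if $\gamma_j<a<\gamma_{j+1}$, then $a$ is within
$\gamma_{j+1}-\gamma_j-1$ of both terms. This is $u-1$ for $j<\lambda$. For
$j\ge\lambda$ it is at most $\delta a$, and in that case $a\ge\lambda$.

\smallskip
{\em One round.} Let $J$ be a list of at most $2r$ members of $S$, and let
$J(t,z)$ count its members in cell $z$ of node $t$. We claim that some sublist
$D$ satisfies
\begin{equation}\label{eq:sample}
|D|\le8\delta r\ ,\qquad
D(t,z)\ge\delta J(t,z)\quad\text{whenever }J(t,z)\ge\lambda\ .
\end{equation}
Put every member into $D$ independently with probability $2\delta$. By Markov's
inequality, the first condition fails with probability at most $1/2$. By
Chernoff's bound, the second fails for a given $(t,z)$ with probability at most
$\exp(-\delta\lambda/4)\le1/(4N)$. These probabilities sum to at most $3/4$, so
$D$ exists.

Form $J^+$ from $J$ by adding a second copy of $D$ and, for every $(t,z)$ with
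$J(t,z)>0$, another $u-1$ copies of one member of that cell. Form $J^-$ by
selecting $\min\{u-1,J(t,z)\}$ members of each cell $(t,z)$, and removing from
$J$ all selected members together with $D$. In both cases the length changes by
at most $8\delta r+N(u-1)\le9\delta r$. If $a=J(t,z)\ge1$, then
\eqref{eq:sample} gives
$$J^+(t,z)\ge a+e(a)\quad\text{and}\quad J^-(t,z)\le\max\{0,a-e(a)\}\ .$$
By \eqref{eq:gap}, each of the intervals $[J(t,z),J^+(t,z)]$ and
$[J^-(t,z),J(t,z)]$ contains a term $\gamma_j$. For $a=0$ both contain
$\gamma_0$.

\smallskip
{\em The plans.} Let $J_0$ be the list of columns of an optimal solution, and
let $J_{h+1}:=J_h^+$ for $h=0,\dots,H$. All these lists have length at most
$r+9\delta r(H+1)=(1+\eps)r\le2r$, so each round is applicable. For a node $t$
of height $h$ (leaves have height $0$), choose $m_t(z)\in\Gamma$ with
$$J_h(t,z)\ \le\ m_t(z)\ \le\ J_{h+1}(t,z)\ .$$
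A child $s$ of $t$ has height at most $h-1$, and hence
$m_s\le J_h(s,\cdot)$. Therefore
$$\outp(m_s)\ \le\ \outp(J_h(s,\cdot))\ =\ \inp_s(J_h(t,\cdot))\ \le\
\inp_s(m_t)\ ,$$
where both middle terms count the members of $J_h$ by their state at~$s$. The
root table lies between the root tables of $J_H$ and $J_{H+1}$, which gives
conditions 2 and~3. At the leaves $m_i\ge J_0(i,\cdot)$, so the value is at
least $\OPT$.

For the lower plan take $J_{h+1}:=J_h^-$. The lengths stay at least
$(1-\eps)r$, and all the inequalities between tables are reversed.
\qed\end{proof}

The sample serves only to prove existence; the algorithm needs just $\Gamma$.

\begin{proofof}{Theorem~\ref{thm:scheme}}
Compute a presentation by Proposition~\ref{prop:cmr}. If
$r\le\eps^{-1}\log n$, take $\Gamma=\{0,\dots,r\}$. The tables of an optimal
solution then form both an upper and a lower plan of value $\OPT$. Otherwise
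apply Lemma~\ref{lem:balance}, and take $\Gamma$ from Lemma~\ref{lem:round}. Its
size is $\Oh(\eps^{-1}\log^2n)$, with a constant computable from $\varphi$
and~$k$. In either case Lemma~\ref{lem:dp} gives $\vc x^+$ and $\vc x^-$ within
the stated time.

For MSO$_2$ and treewidth $k$, pass to the incidence graph and give the edges
zero rows of $\vc c$. This graph has $\Oh(kn)$ vertices and treewidth at most
$k+1$, so an expression of width bounded in $k$ can be found in linear time for
fixed~$k$.
\end{proofof}

For monotone objectives, the theorem gives approximation in the usual sense.

\begin{corollary}\label{cor:apx}
In the setting of Theorem~\ref{thm:scheme}, each of the following can be found
in time $f(\varphi,k,\eps)\,n^{\Oh(1)}$.
\begin{enumerate}
\item For nonnegative shifted $\vc c$, a matrix $\vc x\in S^r$ with
$\vc c\xx\ge(1-\eps)\OPT$.
\item If $S$ covers $V(G)$, a cover by at most $1+\eps$ times the minimum number
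of members of $S$. In particular, a proper coloring with at most
$(1+\eps)\chi(G)$ colors.
\item If $\emptyset\notin S$, a family of pairwise disjoint members of $S$ of at
least $1-\eps$ times the maximum size. In particular, a
$(1-\eps)$-approximation of the domatic number.
\end{enumerate}
\end{corollary}
\begin{proof}
For part 2, try all $r\le n$ with the rows $(1,0,\dots,0)$. For the optimal $r$
we get $\val(\vc x^+)=n$, so no row of $\vc x^+$ is zero. For part 3, try all
$r\le n$ with the rows $(0,-1,\dots,-1)$. For the optimal $r$ we get
$\val(\vc x^-)=0$, so no row of $\vc x^-$ has two ones.

For part 1, interpolate $w_i$ linearly and continue it as a constant beyond~$r$.
It is then concave and nondecreasing, with $w_i(0)=0$. So
$F(\vc x):=\sum_iw_i(|\vc x_i|)$ satisfies $F(\vc x^+)\ge\OPT$. Let $\vc x^+$
have $R$ columns, $p\le gn$ of them distinct.

If $r\ge p/\eps$, multiply all multiplicities by $\alpha:=(r-p)/R$, round them
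up, and add arbitrary columns from $S$ until there are $r$. By concavity, the
new value of $F$ is at least $\alpha\OPT\ge(1-2\eps)\OPT$.

Otherwise $R\le2p/\eps$, and we delete columns one at a time. For any $\vc x$,
the losses caused by deleting the individual columns sum to
$$\sum\nolimits_{i:\,|\vc x_i|>0}|\vc x_i|
\big(w_i(|\vc x_i|)-w_i(|\vc x_i|-1)\big)\ \le\ F(\vc x)\ .$$
So the best deletion from $j$ columns keeps a fraction $(j-1)/j$ of $F$, and we
end with at least $(r/R)\OPT\ge(1-\eps)\OPT$. It remains to halve~$\eps$.
\qed\end{proof}

\section{MSO-definable Sets: FPT for Bounded Flip-integrity}\label{sec:fpt}

We now turn to exact solutions.

\begin{definition}[Flip-integrity]
Partition $V(G)$ into at most $k$ parts and choose a symmetric relation on the
parts, in which a part may be related to itself. Complementing the adjacency of
every two distinct vertices in related parts yields a {\em $k$-flip} of~$G$.
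The {\em flip-integrity} of $G$ is the least $k$ such that, in some $k$-flip of
$G$, every component has at most $k$ vertices.
\end{definition}

A graph of neighborhood diversity $k$ has an edgeless $k$-flip. Any $k$ vertices
can be made isolated by a $(k+2^k)$-flip that changes no other adjacency, so
bounded vertex integrity also implies bounded flip-integrity. Complements of
perfect matchings have flip-integrity at most $2$, while both other parameters
are unbounded on them.

\begin{theorem}\label{thm:fpt}
Let $G$ be an $n$-vertex graph of flip-integrity $k$, and let $\varphi$ be an
MSO$_1$ formula. The succinct SCO problem over $S_\varphi(G)$ with shifted
$\vc c$ can be solved in time $f(\varphi,k)\cdot(n+\log r)^{\Oh(1)}$ for a
computable $f$. The same holds for MSO$_2$ formulas and graphs of vertex
integrity~$k$.
\end{theorem}

As in \cite{GO,GimaO}, we classify vertex sets by their {\em shape}. In our
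problem isomorphic components have different profits, and so the resulting
integer program has an unbounded number of variables. We show that it has a
4-block structure, and that each of its solutions decomposes into $r$ feasible
sets. Two known results are needed.

\begin{proposition}[\cite{LM}, see also \cite{GimaO}]\label{prop:lm}
Suppose a labeled graph has more than $2^{kp}$ pairwise isomorphic components
with at most $k$ vertices each. Deleting one of them does not change the truth
of any MSO sentence with $p$ quantifiers.
\end{proposition}

\begin{proposition}[Kouteck\'y, Lassota and Ligthart \cite{KLL}]
\label{prop:4block}
Let $A$ be an integer matrix which, after deleting at most $d$ rows and $d$
columns, is block diagonal with $n$ blocks of at most $d$ rows and $d$ columns.
Suppose that its entries have absolute value at most~$d$. Let $F$ be a separable
convex function given by a comparison oracle. Then
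$\min\{F(\vc y)\mid A\vc y=\vc b,\ \vc l\le\vc y\le\vc u,\ \vc y\text{ integer}\}$
can be solved in time $f(d)\cdot(n+\log\|\vc u-\vc l\|_\infty)^{\Oh(1)}$ for a
computable~$f$.
\end{proposition}

This recent result builds on Ligthart~\cite{Ligthart}. An \FPT\ algorithm for
4-block programs was found independently by Jansen, Ohnesorge and
Wambsganz~\cite{JOW}.

The decomposition step is a succinct form of the integer decomposition property
of totally unimodular systems~\cite{BT}. For a node $v$ of a multigraph and a
vector $\vc y$ indexed by the edges, let $\vc y(v)$ be the sum of $\vc y$ over
the edges at~$v$.

\begin{lemma}\label{lem:decomp}
Consider a bipartite multigraph with sides $\BB\ne\emptyset$ and $\TT$, an
integer $z\ge1$, and a nonnegative integer vector $\vc y$ on the edges with
$\vc y(B)=z$ for all $B\in\BB$. Let $P$ be the polytope of vectors $\xi\ge0$ with
$$\xi(B)=1\quad(B\in\BB)\ ,\qquad
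\lfloor\vc y(\tau)/z\rfloor\le\xi(\tau)\le\lceil\vc y(\tau)/z\rceil
\quad(\tau\in\TT)\ .$$
Then $\vc y$ is a sum of $z$ integer points of $P$. These can be listed, with
multiplicities, in time polynomial in the size of the multigraph and in $\log z$.
\end{lemma}
\begin{proof}
The system is totally unimodular, so $P$ has $0/1$ vertices. We keep $P$ fixed
and maintain $\vc y\in zP$. Take a vertex $\xi$ of the smallest face of $P$
containing $\vc y/z$. For each defining inequality, let $s$ be the slack of
$\vc y$ in $zP$ and let $s'$ be the slack of $\xi$ in $P$. Then $s$ is a
nonnegative integer, $s'\in\{0,1\}$, and $s=0$ implies $s'=0$.

Let $\nu\ge1$ be the least $s$ among the inequalities with $s'=1$. Some edge $e$
has $\xi_e=1$, so $\nu\le y_e\le z$. Output $\xi$ with multiplicity $\nu$, and
replace $(\vc y,z)$ by $(\vc y-\nu\xi,z-\nu)$. The new slacks are
$s-\nu s'\ge0$. Tight inequalities stay tight and a new one becomes tight. So
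the number of rounds is at most the number of inequalities. The process ends
with $z=0$, and then $\vc y=\vc 0$.
\qed\end{proof}

\begin{proofof}{Theorem~\ref{thm:fpt}}
{\em Finding the flip.} The clique-width of $G$ is at most $2k$. To see this,
process the components $B$ of a suitable flip one by one. Build $G[B]$ with $k$
auxiliary labels, join its vertices to the earlier vertices in related parts,
and then relabel them by their parts. For each symmetric relation on $[k]$, it
is MSO-expressible that $k$ given sets form a partition whose flip has no
connected set of $k+1$ vertices. Hence a suitable flip $G'$ can be found in
\FPT\ time \cite{OS,CMR}. Label the vertices of $G'$ by their parts. Rewriting
the adjacency predicate gives a formula $\varphi'$ with
$S_{\varphi'}(G')=S_\varphi(G)$.

\smallskip
{\em Shapes.} Let $\BB$ be the set of components of $G'$. Let $\TT$ be the set
of isomorphism types of connected labeled graphs with at most $k$ vertices and a
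marked vertex subset. For $Y\subseteq B\in\BB$, write $\mathrm{tp}(B,Y)\in\TT$
for the type of $B$ with $Y$ marked. Put $q:=2^{kp}$, where $\varphi'$ has $p$
quantifiers. The {\em shape} of $X\subseteq V(G)$ is the function
$$\sigma(\tau)\ :=\ \min\big\{q,\
|\{B\in\BB\mid\mathrm{tp}(B,X\cap B)=\tau\}|\big\}\ ,\qquad\tau\in\TT\ .$$
By Proposition~\ref{prop:lm}, $X$ satisfies $\varphi'$ if and only if the marked
set satisfies $\varphi'$ in the graph with $\sigma(\tau)$ components of each
type~$\tau$. Let $\Sigma$ be the set of nonzero functions
$\sigma\colon\TT\to\{0,\dots,q\}$ which pass this test. It is computable from
$\varphi'$ and~$k$.

\smallskip
{\em The integer program.} For $\sigma\in\Sigma$, a variable $z_\sigma$ counts
the columns of shape~$\sigma$, and $y_{\sigma,B,Y}$ counts those among them
which meet $B$ exactly in $Y$. A variable $\mu_v$ counts the columns
containing~$v$. We maximize $\sum_vw_v(\mu_v)$ subject to
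\begin{align}
\sum\nolimits_{\sigma}z_\sigma&=r\ ,\label{ip1}\\
\sum\nolimits_{B,Y:\ \mathrm{tp}(B,Y)=\tau}y_{\sigma,B,Y}
 &=\sigma(\tau)z_\sigma+s_{\sigma,\tau}
 &&(\sigma\in\Sigma,\ \tau\in\TT),\label{ip2}\\
\sum\nolimits_{Y\subseteq B}y_{\sigma,B,Y}&=z_\sigma
 &&(\sigma\in\Sigma,\ B\in\BB),\label{ip3}\\
\sum\nolimits_\sigma\sum\nolimits_{Y:\,v\in Y\subseteq B}y_{\sigma,B,Y}&=\mu_v
 &&(v\in B\in\BB).\label{ip4}
\end{align}
The variables $z,y,\mu$ are integers in $[0,r]$. The variable $s_{\sigma,\tau}$
is $0$ if $\sigma(\tau)<q$, and an integer in $[0,nr]$ otherwise. Every
$\vc x\in S_\varphi(G)^r$ gives a feasible solution of value $\vc c\xx$.

Conversely, take a feasible solution and a shape $\sigma$ with $z_\sigma>0$.
Form the multigraph with one edge between $B$ and $\mathrm{tp}(B,Y)$ for every
$Y\subseteq B\in\BB$. By \eqref{ip3}, Lemma~\ref{lem:decomp} applies to
$(y_{\sigma,B,Y})_{B,Y}$ and $z_\sigma$. Each resulting point selects one subset
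$Y$ of every component; let $X$ be their union. By \eqref{ip2}, the number of
components of type $\tau$ is exactly $\sigma(\tau)$ if $\sigma(\tau)<q$, and at
least $q$ otherwise. So $X$ has shape $\sigma$ and lies in $S_\varphi(G)$. Over
all shapes we get $r$ columns by \eqref{ip1}, and $v$ lies in $\mu_v$ of them
by \eqref{ip4}.

Delete the rows \eqref{ip1}, \eqref{ip2} and the columns of $z$ and $s$. What
remains has one block for each $B\in\BB$. The numbers of deleted rows and
columns, the block sizes and the coefficients are all bounded in terms of
$\varphi$ and~$k$. As $\vc c$ is shifted, each $-w_v$ extends to a convex
function on~$\R$. So Proposition~\ref{prop:4block} solves the program in the
stated time.

For MSO$_2$ we pass to the incidence graph, whose vertex integrity is
$\Oh(k^2)$.
\end{proofof}

\section{MSO-definable Sets: Hardness in All Other Cases}\label{sec:hard}

We now show that Theorem~\ref{thm:fpt} extends to no further hereditary class.
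A reduction has to produce graphs from the class, and an arbitrary hereditary
class need not even be decidable. We therefore allow {\em polynomial advice},
that is, a string of polynomial length which depends only on the input length.

\begin{theorem}\label{thm:hard}
Let $\CC$ be a hereditary class of unbounded flip-integrity. The following hold
under reductions with polynomial advice.
\begin{enumerate}
\item For some fixed MSO$_1$ formula $\varphi$, the succinct SCO problem over
$S_\varphi(G)$ is \NP-hard for unlabeled graphs $G\in\CC$ and shifted $\vc c$
with entries in $\{1,0,-1\}$.
\item \textsc{MSO-partitioning} of labeled graphs from $\CC$ is \Wone-hard with
respect to the formula.
\end{enumerate}
No advice is needed if $\CC$ is defined by finitely many forbidden induced
subgraphs.
\end{theorem}

In part 1, each row of $\vc c$ is encoded by the two positions at which it
changes. Both reductions use only an equivalence relation with prescribed class
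sizes, and we begin by finding one in~$\CC$.

\subsection{Defining an equivalence relation}

Let $B_1,\dots,B_m$ be disjoint sets with union $U$, and let
$Z=\{z_1,\dots,z_m\}$ be further vertices. We consider seven {\em patterns} of
graphs:
\begin{itemize}
\item the disjoint union of the cliques $B_1,\dots,B_m$, without $Z$;
\item each of $U,Z$ is a clique or an independent set, and $z_j$ is adjacent to
the vertices of $B_i$ exactly when $j=i$ (four patterns);
\item $U$ is independent, $Z$ is a clique or an independent set, and $z_j$ is
adjacent to the vertices of $B_i$ exactly when $j\le i$ (two patterns).
\end{itemize}

\begin{proposition}[Balogh, Bollob\'as and Weinreich \cite{BBW00,BBW05}]
\label{prop:bbw}
Every hereditary class $\CC$ satisfies one of the following.
\begin{enumerate}
\item For one of the seven patterns, $\CC$ contains all graphs of this pattern
or all their complements.
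\item For some constants $\ell,\Delta$, every $G\in\CC$ has an $\ell$-flip of
maximum degree at most~$\Delta$.
\end{enumerate}
\end{proposition}

These are the cases of infinite and finite distinguishing number. For the first,
see \cite[Theorem~3.1]{ACFL}. In the second, \cite[Lemma~27]{BBW00} partitions
all but boundedly many vertices into boundedly many bags, so that every pair of
bags, equal or not, has bounded degree or bounded co-degree. Our wording follows
by complementing the dense pairs and isolating the exceptional vertices.

\begin{lemma}\label{lem:equiv}
For every hereditary class $\CC$ of unbounded flip-integrity there is an MSO$_1$
formula $\eta(x,y)$, using no labels, with the following property. Given
integers $b_1,\dots,b_m\ge2$ in unary, one can construct in polynomial time with
polynomial advice a graph $G\in\CC$ on which $\eta$ defines an equivalence
relation, together with distinct classes $B_1,\dots,B_m$ of sizes
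$b_1,\dots,b_m$. There may be further classes. No advice is needed if $\CC$ has
finitely many forbidden induced subgraphs.
\end{lemma}
\begin{proof}
We may assume $m\ge2$. In case 1 of Proposition~\ref{prop:bbw}, let $\eta(x,y)$
say that $x$ and $y$ are twins, that is, they have the same neighbors outside
$\{x,y\}$. This is an equivalence relation, and complementation preserves it.
Take the graph of the pattern with $|B_i|=b_i$. The vertices of one $B_i$ are
twins, and vertices of different $B_i$ are not. No $z_j$ is a twin of any
$x\in U$, since their neighborhoods in $U\setminus\{x\}$ differ. So the $B_i$
are classes.

In case 2, the flips of bounded degree have arbitrarily large components,
because the flip-integrity is unbounded. Hence they have arbitrarily long
induced paths. As $\CC$ is hereditary, it contains $\ell$-flips of arbitrarily
long paths. Such a graph is described by a symmetric relation $\rho$ on $[\ell]$
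and a word over $[\ell]$ which lists the parts along the path. These graphs, and
the recovery of their parts used below, were studied by Atminas, Collins, Foniok
and Lozin~\cite{ACFL}.

Let $b:=\sum_ib_i$. The advice is one such description, with a word of length at
least $2b(13\ell+1)+39\ell$. Mark the first $13$ occurrences of each letter, or
all of them if there are fewer. Removing the marked positions and their
neighbors on the path leaves at most $13\ell+1$ intervals, one of which has
length at least $2b$. Inside it choose subpaths $B_1,\dots,B_m$ of the required
sizes, separated by gaps. Let $G\in\CC$ be induced by these subpaths and by the
marked occurrences of the letters that occur at least $13$ times. Then $G$ is a
flip of a union of paths $F$, each $B_i$ is a component of $F$, and each
nonempty part has at least $13$ vertices. Discard the empty parts, and merge
parts which are related to exactly the same parts.

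We show that $F$ is FO-definable in $G$. For vertices $x,y$, the set
$E:=\{x,y\}\cup N_F(x)\cup N_F(y)$ has at most $6$ elements. If $x,y$ are in the
same part, their neighborhoods in $G$ agree outside $E$. Otherwise some part is
related to exactly one of their two parts, and the neighborhoods differ on all
its vertices outside $E$, of which there are at least~$7$. So lying in the same
part is FO-definable. Next, $x$ has at least $10$ neighbors in the part of $y$
if their parts are related, and at most $2$ if they are not. So adjacency in $F$
is FO-definable. Let $\eta(x,y)$ say that $x$ and $y$ are connected in~$F$.

Finally, suppose that all forbidden induced subgraphs have at most $s$ vertices.
By K\"onig's lemma, there are a relation $\rho$ and an infinite word $\omega$
all of whose finite factors describe graphs in~$\CC$. After dropping a prefix,
every factor of $\omega$ of length at most $s$ occurs infinitely often. Two
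disjoint occurrences of a factor $v'$ of length $s$ give a factor $vv'$ of
$\omega$ in which $v$ starts with~$v'$. Then every factor of $vvv\cdots$ of
length at most $s$ is a factor of~$\omega$. Any $s$ positions of $vvv\cdots$
split into runs of consecutive positions, and these runs can be found far apart
in $\omega$. So they induce a graph in~$\CC$. Hence all prefixes of
$vvv\cdots$ describe graphs in $\CC$, and the fixed pair $(\rho,v)$ replaces the
advice.
\qed\end{proof}

\subsection{The reductions}

In \textsc{Multidimensional Subset Sum} (MSS) we are given vectors
$\vc a_0,\vc a_1,\dots,\vc a_m\in\Z_+^d$ in unary, and we ask whether some
subfamily of $\vc a_1,\dots,\vc a_m$ sums to $\vc a_0$. This is \Wone-hard with
respect to $d$ \cite{GKO,GOR}. We may assume that all vectors are nonzero and,
after doubling them, that $\|\vc a_i\|_1\ge2$.

\begin{proofof}{Theorem~\ref{thm:hard}}
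{\em Part 1.} Following Stockmeyer and Meyer~\cite{SM}, we first turn a 3-CNF
formula into a system of incongruences. Let $p_j$ be the $j$-th prime, and let
an integer $z$ make the $j$-th variable true when $p_j$ divides~$z$. A clause
then forbids certain residues modulo a product of at most three distinct primes.
So the formula is satisfiable if and only if a system
\begin{equation}\label{eq:incong}
z\not\equiv a_i\pmod{b_i}\ ,\qquad i=1,\dots,m\ ,
\end{equation}
has a solution. Here $0\le a_i<b_i$, the numbers $m$ and $b_i\ge2$ are
polynomially bounded, and each $b_i$ divides the product $P$ of all primes used.

Take $G$ and $B_1,\dots,B_m$ from Lemma~\ref{lem:equiv}. Let $\varphi(X)$ say
that $X$ is either a {\em transversal}, meeting each $\eta$-class exactly once,
or a possibly empty {\em union} of $\eta$-classes. Put $D:=3P$ and $r:=6P$, and
pick a vertex $v_i\in B_i$ for each~$i$. Assign to the vertices the intervals
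$$I_{v_i}:=[D+a_i+1,\ D+a_i+b_i-1]\ ,\qquad
I_v:=\{D\}\quad(v\in B_i\setminus\{v_i\})\ ,$$
and $I_v:=[0,r]$ for all other $v$. Define
$w_v(j):=\mathrm{dist}(0,I_v)-\mathrm{dist}(j,I_v)$. The corresponding $\vc c$
is shifted and has entries in $\{1,0,-1\}$. The optimum equals
$\sum_v\mathrm{dist}(0,I_v)$ exactly when some $\vc x\in S_\varphi(G)^r$ has
$|\vc x_v|\in I_v$ for all~$v$.

Suppose that such an $\vc x$ exists. Let $z$ of its columns be transversals, and
let $y_i$ of them be unions containing $B_i$. Summing over the rows in $B_i$
gives $z+b_iy_i=b_iD+e_i$ for some $e_i$ with $a_i<e_i<a_i+b_i$. So $z$
solves~\eqref{eq:incong}.

Conversely, let $z$ solve \eqref{eq:incong}; we may take $2P\le z<3P$. Write
$z=b_it_i+e_i$ with $a_i<e_i<a_i+b_i$. Since $e_i<2P$, we have $0\le t_i\le D$.
Choose $z$ transversals which use $v_i$ exactly $t_i+e_i$ times and every other
vertex of $B_i$ exactly $t_i$ times. Choose $r-z\ge D$ unions, of which exactly
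$D-t_i$ contain $B_i$. Then $v_i$ is used $D+e_i$ times and the other vertices
of $B_i$ are used $D$ times, as required.

\smallskip
{\em Part 2.} Given an instance of MSS, use Lemma~\ref{lem:equiv} to get classes
$B_0,\dots,B_m$ with $|B_i|=\|\vc a_i\|_1$, and at least one more class. Call
the vertices outside $B_0,\dots,B_m$ {\em idle}. Give each vertex of $B_i$ one
label from $[d]$, using label $j$ exactly $\vc a_i(j)$ times. One more label
identifies $B_0$. Let $\varphi(X)$ say that
\begin{itemize}
\item[(I)] $X$ consists of all idle vertices and some of the classes
$B_1,\dots,B_m$, or
\item[(II)] $X=\{x,y\}$, where $x\in B_0$ and $y\notin B_0$ have the same label
from $[d]$.
\end{itemize}
For fixed $\CC$, this formula depends only on $d$. Put $r:=|B_0|+1$.

A partition into $r$ such sets has exactly $|B_0|$ parts of kind (II), and hence
one part of kind (I). The classes $B_i$ with $i\ge1$ outside that part are
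matched to $B_0$ by a bijection which preserves the labels from $[d]$. So their
vectors sum to $\vc a_0$. Conversely, a subfamily with sum $\vc a_0$ yields such
a bijection, and thus a partition.
\end{proofof}

The dividing line has a description by counting. Call $\CC$ {\em below the Bell
numbers} if, for all large $n$, it has fewer graphs on the vertex set $[n]$ than
there are partitions of~$[n]$. There are $n^{(1-o(1))n}$ partitions, but at most
$2^{\Oh(kn)}n^{(1-1/k)n}$ graphs of flip-integrity at most~$k$. On the other
hand, a hereditary class of unbounded flip-integrity either falls under case~1
of Proposition~\ref{prop:bbw}, or has unbounded components in case~2. In both
cases it reaches the Bell numbers, by \cite[Theorem~28]{BBW00} and \cite{BBW05};
see \cite[Section~2]{ACFL}. Theorems~\ref{thm:fpt} and~\ref{thm:hard} therefore
give the following.

\begin{corollary}\label{cor:dichotomy}
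Assume $\NP\not\subseteq\mathsf{P/poly}$. For a hereditary class $\CC$, the
following are equivalent.
\begin{enumerate}
\item Succinct SCO over $S_\varphi(G)$, with $G\in\CC$ and shifted $\vc c$, is
in \FPT\ with respect to the MSO$_1$ formula~$\varphi$.
\item The same problem is solvable in polynomial time for each fixed $\varphi$.
\item $\CC$ has bounded flip-integrity.
\item $\CC$ is below the Bell numbers.
\end{enumerate}
If $\mathsf{W}[1]\not\subseteq\mathsf{FPT/poly}$, then conditions 3 and 4 hold
exactly when \textsc{MSO-partitioning} of labeled graphs from $\CC$ is in \FPT.
\end{corollary}

\subsection{The exponent for a fixed formula}

The hardness proof in \cite{GHKO} replaces labels by additional treedepth. We do
the same in part 2 above, but store the labels more economically, by nested
codes in the spirit of Frick and Grohe~\cite{FG}. Let $\exp_1(k):=2^k$ and
$\exp_{h+1}(k):=2^{\exp_h(k)}$.

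\begin{theorem}\label{thm:tower}
For every $h\ge1$ there is an FO formula $\varphi_h(X)$ whose partitioning
problem on unlabeled graphs is \Wone-hard with respect to treedepth. Under ETH,
there is moreover an absolute constant $\kappa>0$ such that, for all $h$ and $k$
with $\exp_h(k)\ge2/\kappa$, this problem cannot be solved in time
$\Oh(n^{\kappa\exp_h(k)})$ on graphs of treedepth at most $k+h+2$.
\end{theorem}
\begin{proof}
Let $A$ be a set of $k$ vertices. A {\em code} of level $1$ is a subset of $A$,
and a code of level $j+1$ is a set of codes of level~$j$. There are $\exp_h(k)$
codes of level~$h$. We draw a code of level $1$ as a new vertex adjacent to its
members in~$A$. We draw a code of level $j+1$ as a new root, whose children are
the roots of fresh drawings of its members.

Take an instance of MSS with $d\le\exp_h(k)$, and fix $d$ distinct codes of
level~$h$. For $i=0,\dots,m$ create a {\em center} $o_i$. For each $j\in[d]$,
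join $o_i$ to the roots of $\vc a_i(j)$ fresh drawings of the $j$-th code. Let
$B_i$ be the set of all roots joined to~$o_i$. Every vertex now has one of $h+3$
roles: it is in $A$, it is $o_0$, it is another center, or it has a level in
$[h]$. Attach $p+1$ pendant vertices to each vertex of the $p$-th role. Deleting
$A$ leaves a forest with at most $h+2$ levels, so the treedepth is at most
$k+h+2$.

The pendant vertices are exactly those of degree one, and so the roles are
FO-definable. Two vertices of level $1$ represent the same code if they have the
same neighbors in~$A$. Two vertices of level $j+1$ do so if every level-$j$
neighbor of either one represents the same code as some level-$j$ neighbor of
the other. Two vertices of level $h$ lie in the same $B_i$ if they are adjacent
to a common center. Call all vertices outside the sets $B_i$ idle, and read
``the same label'' as ``the same code''. Then conditions (I) and (II) are
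expressed by an FO formula $\varphi_h$ which depends only on~$h$. As before, a
partition into $|B_0|+1$ parts exists if and only if the MSS instance is
solvable. Taking $k=d$ proves \Wone-hardness.

By the sparsification lemma \cite{IPZ} and the standard linear reduction from
3-SAT, ETH gives a constant $s>0$ such that positive 1-in-3-SAT with $\nu$
clauses has no $\Oh(2^{s\nu})$ algorithm. Put $\kappa:=s/3$, fix $h$ and $k$,
and let $d:=\exp_h(k)$. Divide the clauses into $d$ groups of size at most
$\lceil\nu/d\rceil$. Assign to each variable the vector whose $j$-th coordinate,
written in base $4$, indicates the clauses of group $j$ containing it. The
target has digit $1$ for every clause. A clause has three variables, so no
carries occur, and this MSS instance is equivalent to the formula.

The resulting graph has $n=\Oh(\nu\,4^{\nu/d})$ vertices and is built in time
$\Oh(n^2)$. As $\kappa d\ge2$, an $\Oh(n^{\kappa d})$ algorithm would decide the
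formula in time $\nu^{\Oh(1)}2^{2s\nu/3}$, a contradiction.
\qed\end{proof}

These instances have $r\le n$. Hence, under ETH, the exponent $f(\varphi,k)$
of \cite{GHKO} has no elementary upper bound. Taking $\eps=1/(2r)$ shows the
same for the exponent $g$ in Theorem~\ref{thm:scheme}.

\section{Conclusions and open problems}\label{sec:concl}

The results above leave the following questions.

\smallskip
\textbf{Partitioning without labels. } The dichotomy for the succinct problem
holds for plain graphs, but the one for \textsc{MSO-partitioning} uses labels.
Is \textsc{MSO-partitioning} in \FPT\ on unlabeled disjoint unions of cliques?

\smallskip
\textbf{Modular counting. } The proof of Theorem~\ref{thm:scheme} uses only a
tree presentation, and so it also applies to MSO with modular counting. The
decomposition in Lemma~\ref{lem:decomp} does not preserve residues. Does
Theorem~\ref{thm:fpt} hold for this logic?

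\smallskip
\textbf{Linear time. } Can the power of $\log n$ be removed from
Theorem~\ref{thm:scheme}? In particular, can the chromatic number be
approximated within $1+\eps$ in time $f(k,\eps)\cdot n$ from a $k$-expression?

\end{document}
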